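# Tight Approximation Thresholds for Bottleneck Problems with Unrelated Knapsacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study max–min allocation under knapsack constraints when both the profit and the weight of an item depend on the knapsack that receives it. If the knapsacks are of a constant number of types, we give a randomized $(\frac23-\varepsilon)$-approximation algorithm. If they can be covered by a constant number of chains in the natural dominance order, we give a deterministic algorithm with value at least $(1-\varepsilon)\mathrm{OPT}-\min\{p_{\max},\mathrm{OPT}/2\}$, where $p_{\max}$ is the largest profit. In particular, this is a $(\frac12-\varepsilon)$-approximation. The ratios $\frac23$ and $\frac12$, and the additive loss of one item, are optimal under standard complexity assumptions.

The results also settle two questions of Chen et al. (2026). The ratio $\frac23-\varepsilon$ is achievable, with randomization, for any constant number of distinct capacities. For bottleneck multiple subset sum with arbitrary capacities, the threshold is $\frac12$.

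## 1 Introduction

When indivisible items are shared among agents with limited budgets, a basic fairness goal is to make the poorest agent as well off as possible. Agents usually differ both in what an item is worth to them and in how much of their budget it consumes.

We model this as the *unrelated bottleneck multiple knapsack problem*. Item $i$ has profit $p_j(i)$ and weight $w_j(i)$ in knapsack $j$. After scaling the weights, every knapsack has capacity $1$. We seek disjoint sets $I_1,\dots,I_m$ with $w_j(I_j)\le1$ that maximize $\min_j p_j(I_j)$.

**Common profits and weights.** In the bottleneck multiple knapsack problem (BMKP), the knapsacks differ only in their capacities. For identical capacities and profits equal to weights, Caprara, Kellerer and Pferschy [5] showed that the approximation threshold is $\frac23$. Chen et al. [7] obtained the ratio $\frac23-\varepsilon$ for general profits and identical capacities. For arbitrary capacities they obtained $\frac12-\varepsilon$ and a matching hardness result. They asked whether $\frac23-\varepsilon$ is possible for a constant number of distinct capacities. They also asked whether $\frac23$ is possible for arbitrary capacities when profits equal weights.

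**Unrelated knapsacks.** With zero weights, our problem is the Santa Claus problem. Recent conditional lower bounds exclude even a polylogarithmic approximation for it in polynomial time [18]. A constant ratio therefore requires some limit on how the knapsacks differ. We consider two parameters.

- Two knapsacks have the same *type* if they have the same profit function and the same weight function. Different types need not be related in any way.
- Knapsack $k$ *dominates* knapsack $j$, written $j\preceq k$, if $p_k(i)\ge p_j(i)$ and $w_k(i)\le w_j(i)$ for every item $i$. The *width* of an instance is the least number of chains of $\preceq$ that cover the knapsacks.

BMKP with arbitrary capacities has width one. An instance with $K$ unrelated profit–weight models, in which each knapsack has its own capacity, has width at most $K$.

**Why the earlier algorithms do not extend.** The algorithms of [7] use the common profits and weights in three ways.

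1. A very profitable item can be given away greedily. With unrelated knapsacks, that item may be indispensable elsewhere.
2. Items of similar profit can be exchanged along a single weight order. Unrelated knapsacks have no common order.
3. Items of small profit can be placed last. Here an item can be negligible for one knapsack and half of an exactly fitting pair for another.

### 1.1 Our Contributions

We show that both thresholds of BMKP persist for unrelated knapsacks. Let $L$ be the input size, and let $f(\varepsilon)$ denote a function of the form $2^{O((1/\varepsilon)\log(1/\varepsilon))}$.

**Theorem 1.** *For instances with $K$ types, there is a randomized algorithm with running time $L^{Kf(\varepsilon)}$ that always returns a feasible solution. With probability at least $\frac12$, its value is at least $(\frac23-\varepsilon)\mathrm{OPT}$.*

Repetition increases the success probability. The ratio is optimal already for one type [5], unless $\mathrm{NP}=\mathrm{RP}$. The theorem includes BMKP with $K$ distinct capacities.

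**Theorem 2.** *For instances of width $K$, there is a deterministic algorithm with running time $L^{Kf(\varepsilon)}$ that returns a feasible solution of value at least*
$$(1-\varepsilon)\mathrm{OPT}-\min\{p_{\max},\ \mathrm{OPT}/2\}.$$

Thus, at bounded width, the one-item guarantee of Bezáková and Dani [3] for the Santa Claus problem extends to knapsack constraints, up to the $\varepsilon$ term. The next theorem shows that neither the ratio nor the additive loss can be improved.

**Theorem 3.** *Fix an integer $k\ge2$ and $\varepsilon>0$. Consider BMKP instances in which each item has profit equal to its weight, and all weights lie in $[M,(1+\varepsilon)M]$ for a given $M$. It is NP-hard to distinguish $\mathrm{OPT}\ge kM$ from $\mathrm{OPT}\le(k-1)(1+\varepsilon)M$.*

The case $k=2$ rules out a ratio above $\frac12$ for bottleneck multiple subset sum with arbitrary capacities.

| Setting | Negative | Positive |
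|---|---|---|
| Identical knapsacks | $\frac23+\varepsilon$ [5] | $\frac23-\varepsilon$ [7] |
| Constant number of unrelated types | $\frac23+\varepsilon$ [5] | $\frac23-\varepsilon$ (Theorem 1) |
| Arbitrary capacities, profit equal to weight | $\frac12+\varepsilon$ (Theorem 3) | $\frac12-\varepsilon$ [7] |
| Unrelated knapsacks of constant width | $\frac12+\varepsilon$ [7] | $\frac12-\varepsilon$ (Theorem 2) |

The algorithms run in polynomial time only for constant $K$. We do not improve the approximation of the general Santa Claus problem.

### 1.2 Related Work

**Bottleneck knapsack problems.** The closest work is that of Chen et al. [7], and we use three of their ideas:

- removing a low-density part of a bundle to make room for rounding;
- reusing the removed parts to pay for linear grouping [8];
- moving fractional configurations to larger knapsacks, and compensating the emptied knapsacks from a few earlier ones.

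**Santa Claus problem.** Without weights, Chakrabarty, Chuzhoy and Khanna [6] gave an $n^\varepsilon$-approximation in polynomial time and a polylogarithmic approximation in quasi-polynomial time. Li [14] recently obtained a constant ratio in quasi-polynomial time for the special case of max–min degree arborescences. For a constant number of types and no weights, Jansen and Maack [12] gave an approximation scheme.

**Fair division with budgets.** Barman et al. [1] study envy-based fairness with agent-specific values and sizes. Hummel [11] studies maximin shares under hereditary constraints, which include a common knapsack constraint.

**Tools.** We use the exact matching algorithm of Mulmuley, Vazirani and Vazirani [15]. Approximating several linear objectives through an exact algorithm is a technique of Papadimitriou and Yannakakis [16]. Our final rounding is a standard extreme-point argument in the style of [2, 13, 17].

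## 2 Technical Overview

**Our framework.** We avoid committing items to knapsacks until the last step. Each knapsack instead receives a *blueprint*. A blueprint has a constant number of *slots*, each asking for one item of at least a given profit and at most a given weight. It also has one *pool*, which asks for many small contributions. One item may be eligible for a slot of one blueprint and for the pool of another.

Once every knapsack has a single blueprint, a fractional assignment can be rounded so that all slots are filled and every pool loses little (Lemma 7). The task is therefore to choose the blueprints.

### 2.1 Few Types

**Challenges.** A bundle of two items may fill its knapsack exactly, and neither item can be dropped. Its weights cannot be rounded. Such pairs compete for items with the pairs, slots and pools of every type.

**Our algorithm.**

1. We show that all other bundles can follow a constant number of blueprints.
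2. We guess these blueprints and their multiplicities.
3. We choose the pairs and the roles of all remaining items together, by one exact matching computation.

**Main techniques.** Each edge of the matching graph carries a vector of constant dimension. The vector counts pairs by type, counts filled slots, and records rounded pool profits and weights. This replaces the exchange arguments that needed a common weight order.

### 2.2 Bounded Width

**Challenges.** All knapsacks may be different, so we cannot guess the multiplicities. We also do not know which knapsacks should be served by a single item.

**Our algorithm.** A linear program gives each knapsack a mixture of blueprints from a fixed family of size $R$. One member of the family represents service by a single item. We then move each blueprint's mass along its chain until a full unit has accumulated.

**Main techniques.** Dominance makes every such move valid. Each blueprint holds back less than one unit, so each prefix of a chain is short of at most $R$ bundles. We obtain $R$ spare bundles from the first few knapsacks of the chain that are not served by a single item.

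## 3 Notation

Let $I$ be the set of $n$ items. Profits and weights are nonnegative rationals. We write $p_j(X)$ and $w_j(X)$ for sums over $X\subseteq I$, and omit $j$ when it is clear. We assume that $1/\varepsilon\ge20$ is an integer.

If $\mathrm{OPT}=0$, there is nothing to prove. Otherwise we try every target $T$ in a geometric sequence of ratio $1+\varepsilon$, from the least positive profit up to $\max_jp_j(I)$, and keep the best solution found. One target satisfies $\mathrm{OPT}/(1+\varepsilon)\le T\le\mathrm{OPT}$. We analyze this target and scale profits so that $T=1$.

Fix a feasible solution $(I_1,\dots,I_m)$ in which each $I_j$ is inclusion-minimal subject to $p_j(I_j)\ge1$. We call it the *reference solution*. All items of $I_j$ have positive profit for $j$.

An item is *expensive* for $j$ if $p_j(i)\ge\varepsilon$. Let $\bar p_j(i)=\min\{p_j(i),\varepsilon\}$.

**Definition 4 (Blueprints).** A *blueprint* $b$ consists of slots $(\pi_1,\omega_1),\dots,(\pi_r,\omega_r)$ and a pool $(P,W)$, all nonnegative. Its *value* is $P+\sum_s\pi_s$, and its *size* is $W+\sum_s\omega_s$.

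For knapsack $j$, item $i$ is *admissible* for slot $s$ if $p_j(i)\ge\pi_s$ and $w_j(i)\le\omega_s$. Let $Q_j(b)$ be the set of tuples $(y^1,\dots,y^r,z)$ of vectors in $\mathbb R_{\ge0}^I$ such that

- each $y^s$ has total mass $1$ and is supported on the items admissible for slot $s$;
- $\sum_i\bar p_j(i)z_i\ge P$ and $\sum_iw_j(i)z_i\le W$.

The *usage* of item $i$ is $z_i+\sum_sy_i^s$. A set $X$ *realizes* $b$ for $j$ if $Q_j(b)$ has an integral point that uses only items of $X$, each at most once.

The set $Q_j(b)$ is convex, and
$$j\preceq k\quad\Longrightarrow\quad Q_j(b)\subseteq Q_k(b).\tag{1}$$

Both algorithms use the following three lemmas.

**Lemma 5 (Cutting).** *Suppose that $p(X)\ge\varepsilon$ and $0<p(i)\le\beta$ for all $i\in X$. Then there are sets $Y^+,Y^-\subseteq X$, each with profit in $[\varepsilon,\varepsilon+\beta)$, such that*
$$\frac{w(Y^-)}{p(Y^-)}\le\frac{w(X)}{p(X)}\le\frac{w(Y^+)}{p(Y^+)}.$$

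*Proof.* Sort $X$ by nondecreasing $w(i)/p(i)$. Let $Y^-$ be the shortest prefix with profit at least $\varepsilon$, and let $Y^+$ be the shortest such suffix. ∎

Let $\mathcal T$ be the family of blueprints of size at most $1$ that satisfy the following conditions:

- there are at most $2/\varepsilon$ slots;
- $P$ and all $\pi_s$ are multiples of $\varepsilon^2$ in $[0,2]$;
- $W$ and all $\omega_s$ are multiples of $\varepsilon^3/3$.

Then $|\mathcal T|\le f(\varepsilon)$. For $\tau\in\mathcal T$ and $c\in[0,1]$, let $c\cdot\tau$ be the blueprint obtained by multiplying $W$ and all $\omega_s$ by $c$.

**Lemma 6 (Discretization).** *If $p(X)\le2$ and $w(X)\le(1-\varepsilon^2)c$, then $X$ realizes $c\cdot\tau$ for some $\tau\in\mathcal T$ of value at least $p(X)-3\varepsilon$.*

*Proof.* Create one slot for each expensive item of $X$, and put the remaining items in the pool. There are at most $2/\varepsilon$ slots, and hence at most $3/\varepsilon$ parts in total.

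Round the profit of each part down to a multiple of $\varepsilon^2$. This loses at most $3\varepsilon$. Round the weight of each part up to a multiple of $c\varepsilon^3/3$. This adds at most $c\varepsilon^2$. If $c=0$, all weights are zero and need no rounding. ∎

**Lemma 7 (Rounding).** *Suppose that each knapsack $j$ in some set has a blueprint $b_j$ of size at most $1$ and a given point of $Q_j(b_j)$. Suppose that every item has total usage at most $1$. In polynomial time we can give these knapsacks disjoint feasible bundles, using only items of positive usage, such that the profit of $j$ is at least the value of $b_j$ minus $4\varepsilon$.*

*Proof.* Take one variable for each positive coordinate. Consider the polytope given by nonnegativity, one equation per slot, two inequalities per pool, and one usage inequality per item. It is nonempty.

Compute a vertex and delete every variable of value $0$. For each variable of value $1$, assign its item permanently and remove the item. Then remove the corresponding slot, or update the two bounds of the corresponding pool. Repeat until all remaining variables of the vertex lie strictly between $0$ and $1$.

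Suppose that there are now $E$ variables, $a$ tight item constraints, $s$ slots and $q$ pools. Since the point is a vertex,
$$E\le a+s+2q.$$
Every tight item and every slot has at least two variables. If every pool has at least five, then $E\ge2a$ and $E\ge2s+5q$. Averaging gives $E\ge a+s+\frac52q$, which forces $q=0$.

So if any pool remains, some pool has at most four variables. Delete this pool and its variables, and continue. The items already assigned to it have weight at most $W$. Their profit is at least $P-4\varepsilon$, because each deleted variable contributed at most $\varepsilon$.

When no pool remains, the system is a bipartite matching polytope, whose vertices are integral. Hence every slot receives an admissible item. Summing over the slots and the pool of each blueprint proves the lemma. ∎

## 4 An Algorithm for Few Types

In this section we prove Theorem 1. Type $t$ has $m_t$ knapsacks, with profit function $p_t$ and weight function $w_t$.

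### 4.1 Proof Roadmap

1. **Structure.** There is a solution consisting of pairs and of realizations of blueprints from a small catalogue (Lemma 9).
2. **Guessing.** We enumerate the catalogues and the multiplicities of their blueprints.
3. **Matching.** For the correct guess, exact matching gives the pairs and a fractional assignment for all blueprints (Lemma 10). Lemma 7 then completes the solution.

### 4.2 Preliminaries

A *good pair* for type $t$ is a set $X$ of two items with $w_t(X)\le1$ and $p_t(X)\ge\frac23$.

Let $G$ be a set of items, each of weight at most $1$ for type $t$. Consider the following blueprints:

1. the blueprint with the single slot $(\frac23,1)$ and pool $(0,0)$;
2. the members of $\mathcal T$;
3. for each $g\in G$, $a\in\{0,\dots,1/\varepsilon\}$ and $\tau\in\mathcal T$, the blueprint obtained by adding the slot $(a\varepsilon,w_t(g))$ to $(1-w_t(g))\cdot\tau$.

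All of them have size at most $1$ and pool profit at most $2$. The *catalogue* $\mathcal B_t(G)$ consists of those with value at least $\frac23-5\varepsilon$. If $|G|\le4/\varepsilon^2$, the catalogue has at most $f(\varepsilon)$ members.

We use the following result.

**Theorem 8 (Mulmuley, Vazirani and Vazirani [15]).** *Given a graph with some edges colored red and an integer $k$, a randomized polynomial-time algorithm finds a perfect matching with exactly $k$ red edges with probability at least $\frac12$, provided that one exists.*

This extends to multigraphs with nonnegative integer edge weights and a prescribed total weight, in time polynomial in the graph size and the largest weight (see also [4]). To see this, replace an edge of weight $\omega$ by a path of $2\omega+3$ edges, and color $\omega$ of its odd-numbered edges red.

### 4.3 Existence of a Structured Solution

The next lemma adapts the slack construction of [7]. It moves items only between knapsacks of the same type, so we can apply it to all types at once.

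**Lemma 9.** *There are sets $G_t$ with $|G_t|\le4/\varepsilon^2$, and pairwise disjoint bundles, such that every knapsack of type $t$ receives either a good pair or a set realizing a member of $\mathcal B_t(G_t)$.*

*Proof.* Fix a type and consider its reference bundles. If a bundle has an item of profit at least $\frac23$, that item realizes the first blueprint. If it contains a good pair, keep the pair.

In each remaining bundle $I_j$, let $h_j$ be a most profitable item, called the *anchor*. Any two items of $I_j$ have total profit below $\frac23$. Hence every item other than $h_j$ has profit below $\frac13$. By minimality, $\frac13<p(I_j\setminus\{h_j\})<1$.

Apply Lemma 5 to $I_j\setminus\{h_j\}$ with $\beta=\frac13$. Let $Y_j$ be the resulting set $Y^+$, and put $X_j=I_j\setminus(Y_j\cup\{h_j\})$. The set $Y_j$ carries at least an $\varepsilon$ fraction of the weight of $I_j\setminus\{h_j\}$. Therefore
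$$w(X_j)\le(1-\varepsilon)(1-w(h_j)),\qquad \tfrac23-\varepsilon\le p(h_j)+p(X_j)<2.\tag{2}$$

**Case 1: $w(h_j)\le1-\varepsilon$.** By (2), the set $X_j\cup\{h_j\}$ has weight at most $1-\varepsilon^2$. By Lemma 6, it realizes a member of $\mathcal T$ of value at least $\frac23-4\varepsilon$.

**Case 2: $w(h_j)>1-\varepsilon$.** Here $w(Y_j)<\varepsilon\le p(Y_j)$. Group these bundles by $a=\lfloor p(h_j)/\varepsilon\rfloor$. Consider a group of $k$ bundles, numbered so that $w(h_1)\le\dots\le w(h_k)$, and let $s=\lfloor\varepsilon k\rfloor$.

For each $j>s$, define a representative $g_j$ as follows. If $s=0$, let $g_j=h_j$. Otherwise let $g_j=h_\ell$, where $\ell$ is the largest multiple of $s$ not exceeding $j$. In both cases,
$$w(h_{j-s})\le w(g_j)\le w(h_j).$$
The group has fewer than $2/\varepsilon$ distinct representatives. Add them to $G_t$. There are at most $1/\varepsilon+1$ groups, so $|G_t|\le4/\varepsilon^2$.

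Give each knapsack $j>s$ the set $X_j\cup\{h_{j-s}\}$. The item $h_{j-s}$ is admissible for the slot $(a\varepsilon,w(g_j))$. By (2), Lemma 6 applies to $X_j$ with $c=1-w(g_j)$. The set therefore realizes a blueprint of the third kind, of value at least
$$p(h_j)-\varepsilon+p(X_j)-3\varepsilon\ge\tfrac23-5\varepsilon.$$

Give each of the first $s$ knapsacks $1/\varepsilon-1$ of the sets $Y_1,\dots,Y_k$, using each set at most once. This is possible because $s/\varepsilon\le k$. Each union has weight at most $1-\varepsilon$ and profit at least $1-\varepsilon$. Its items have profit below $\frac13$, so it has a subset with profit in $[\frac23,1)$. By Lemma 6, this subset realizes a member of $\mathcal T$ of value at least $\frac23-3\varepsilon$. ∎

### 4.4 Guessing the Blueprints

We regard blueprints of different types as distinct. For each type $t$, we guess $G_t$ and the number $m_b$ of knapsacks that use each $b\in\mathcal B_t(G_t)$ in Lemma 9. The other
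$$q_t=m_t-\sum_{b\in\mathcal B_t(G_t)}m_b$$
knapsacks of type $t$ use good pairs. There are $L^{Kf(\varepsilon)}$ guesses. We discard blueprints with $m_b=0$ and write $(P_b,W_b)$ for the pool of $b$.

### 4.5 Assigning the Items by Exact Matching

**Lemma 10.** *For the correct guess, we can compute a feasible solution of value at least $\frac23-12\varepsilon$ in time $L^{Kf(\varepsilon)}$, with probability at least $\frac12$.*

*Proof.* We build a multigraph with two vertices $i,i'$ for each item $i$. Each edge carries a nonnegative integer vector. The vector has one coordinate for each type, one for each slot of each blueprint, and a profit and a weight coordinate for each pool. Its dimension is $D\le Kf(\varepsilon)$. Coordinates not mentioned below are zero.

- **Pair edges.** For each good pair $\{i,k\}$ of type $t$, add an edge $\{i,k\}$ with $1$ in the coordinate of $t$.
- **Slot edges.** For each slot and each item $i$ admissible for it, add an edge $\{i,i'\}$ with $1$ in the coordinate of that slot.
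- **Pool edges.** For each blueprint $b$ of type $t$ and each item $i$ with $w_t(i)\le W_b$, add an edge $\{i,i'\}$. Its profit and weight coordinates for $b$ are
$$\left\lfloor\frac{n\,\bar p_t(i)}{\varepsilon}\right\rfloor\qquad\text{and}\qquad\left\lfloor\frac{n\,w_t(i)}{\varepsilon\,m_bW_b}\right\rfloor.$$
If $W_b=0$, the second coordinate is $0$.
- **Dummy edges.** Add all edges $\{i,i'\}$ and all edges $\{i',k'\}$ with $i\ne k$, each with the zero vector.

A perfect matching selects disjoint good pairs and gives every other item at most one role. Conversely, every such selection extends to a perfect matching. Unused items take their dummy edges, and the copies of paired items are matched to one another.

Call a total vector *acceptable* if

- the coordinate of each type $t$ equals $q_t$;
- the coordinate of each slot of $b$ equals $m_b$;
- the profit coordinate of $b$ is at least $nm_bP_b/\varepsilon-n$;
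- the weight coordinate of $b$ is at most $n/\varepsilon$.

The solution of Lemma 9 gives a perfect matching with an acceptable total. Indeed, each item in a pool of $b$ has weight at most $W_b$, and taking floors lowers any coordinate of the total by at most $n$.

Every entry is at most $n/\varepsilon$, and a perfect matching has $n$ edges. We can therefore encode the vectors as integers in base $n^2/\varepsilon+1$, and no carries occur. We apply Theorem 8 to each of the at most $(n^2/\varepsilon+1)^D$ acceptable totals in this range. With probability at least $\frac12$, we find a matching with an acceptable total.

Give its pairs to knapsacks of the corresponding types. For each slot of $b$, distribute its $m_b$ items among the $m_b$ knapsacks that use $b$. The set $C_b$ of items matched by pool edges of $b$ satisfies
$$\bar p_t(C_b)\ge m_bP_b-\varepsilon,\qquad w_t(C_b)\le(1+\varepsilon)m_bW_b.$$

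Give each of these $m_b$ knapsacks a fraction $1/((1+\varepsilon)m_b)$ of every item in $C_b$. Each pool then has weight at most $W_b$. Since $P_b\le2$, its truncated profit is at least $\max\{0,P_b-3\varepsilon\}$.

We have obtained fractional points for blueprints of value at least $\frac23-8\varepsilon$. Every item has usage at most $1$, and the paired items have usage $0$. Lemma 7 gives each remaining knapsack profit at least $\frac23-12\varepsilon$. ∎

We run this procedure for every guess and keep the best feasible solution. Rescaling $\varepsilon$ proves Theorem 1.

## 5 An Algorithm for Bounded Width

In this section we prove Theorem 2. A partition into $K$ chains can be computed by bipartite matching [9], after ordering identical knapsacks arbitrarily. We list each chain so that later knapsacks dominate earlier ones.

### 5.1 Proof Roadmap

1. **Spare bundles.** A constant number of knapsacks in each chain supply spare bundles for all later knapsacks (Lemma 11). We guess their blueprints.
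2. **Configuration LP.** A linear program assigns mixtures of blueprints to the later knapsacks (Lemma 12).
3. **Rounding.** We shift these mixtures along the chains to obtain one blueprint per knapsack (Lemma 13), and then apply Lemma 7.

### 5.2 Preliminaries

Recall that $T=1$. Let
$$\beta=\min\{p_{\max},\tfrac12\},\qquad\gamma=1-\beta-\varepsilon.$$
Let $\sigma$ be the blueprint with the single slot $(1-\beta,1)$ and pool $(0,0)$. Let $\mathcal F$ consist of $\sigma$ and all members of $\mathcal T$ of value at least $\gamma-3\varepsilon$. Put $R=|\mathcal F|$ and $N=R/\varepsilon$.

Call knapsack $j$ *single* if $I_j$ contains an item of profit greater than $\beta$, and *composite* otherwise. Every reference bundle realizes a member of $\mathcal F$:

- If $j$ is single, then $p_{\max}>\beta$, so $\beta=\frac12$. Hence $I_j$ realizes $\sigma$.
- If $j$ is composite, minimality gives $1\le p_j(I_j)<2$. Remove the set $Y^+$ of Lemma 5. The remainder has profit at least $\gamma$ and weight at most $1-\varepsilon/2\le1-\varepsilon^2$, so Lemma 6 applies with $c=1$.

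We also need blueprints for a few bundles that have no spare capacity. Let $E$ be a set of at most $1/\varepsilon$ items with $w_j(E)\le1$. Its *explicit blueprint* for $j$ has a slot $(p_j(i),w_j(i))$ for each $i\in E$, and the pool
$$\bigl(\max\{0,\gamma-p_j(E)\},\ 1-w_j(E)\bigr).$$
It has size $1$ and value at least $\gamma$. Each knapsack has at most $(n+1)^{1/\varepsilon}$ explicit blueprints.

Every set $X$ with $w_j(X)\le1$ and $p_j(X)\ge\gamma$ realizes an explicit blueprint. Take $E$ to be the expensive items of $X$, or any $1/\varepsilon$ of them if there are more.

### 5.3 Existence of Spare Bundles

The *donors* of a chain are its first $N$ composite knapsacks, or all its composite knapsacks if there are fewer than $N$. If there are $N$ donors, the *tail* consists of the knapsacks after the last donor. Otherwise the tail is empty. A knapsack that is neither a donor nor in a tail is single.

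**Lemma 11.** *Suppose that a chain has $N$ donors, and let $h$ be the last one. Their reference bundles contain the following pairwise disjoint sets:*

1. *for each donor $j$, a set $X_j$ with $w_j(X_j)\le1$ and $p_j(X_j)\ge\gamma$;*
2. *$R$ spare sets $S$, each with $w_h(S)\le1$ and $p_h(S)\ge\gamma$.*

*Proof.* For each donor $j$, let $Y_j\subseteq I_j$ be the set $Y^-$ of Lemma 5, and let $X_j=I_j\setminus Y_j$. Then $p_j(X_j)\ge\gamma$. Since $w_j(I_j)\le1\le p_j(I_j)$, we also have $w_j(Y_j)\le p_j(Y_j)$.

Split the donors into $R$ groups of size $1/\varepsilon$. In each group, the numbers $p_j(Y_j)$ sum to at least $1$. Take sets $Y_j$ from the group until their sum first reaches $\gamma$, and let $S$ be their union. The sum is then less than $\gamma+\varepsilon+\beta=1$.

Because $h$ dominates every donor, summing over the chosen sets gives
$$p_h(S)\ge\sum_jp_j(Y_j)\ge\gamma,\qquad w_h(S)\le\sum_jw_j(Y_j)\le\sum_jp_j(Y_j)<1.\qquad∎$$

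For each chain, we guess its donors and an explicit blueprint for each donor. If there are $N$ donors, we also guess $R$ explicit blueprints for the spare sets, with respect to $h$. There are $L^{Kf(\varepsilon)}$ guesses in total.

### 5.4 Configuration LP

For a fixed guess, we seek the following objects:

1. for each donor $j$, a point of $Q_j(b)$, where $b$ is its guessed blueprint;
2. for each spare blueprint $b$, a point of $Q_h(b)$, where $h$ is the last donor of its chain;
3. for each other knapsack $j$ outside the tails, a point of $Q_j(\sigma)$;
4. for each tail knapsack $j$, numbers $x_{j\tau}\ge0$ with $\sum_{\tau\in\mathcal F}x_{j\tau}=1$, and for each $\tau\in\mathcal F$ a tuple $u_{j\tau}=(y^1,\dots,y^r,z)$ of nonnegative vectors.

In item 4, let $(P,W)$ be the pool of $\tau$. We require each $y^s$ to be supported on the items admissible for slot $s$ in knapsack $j$, and impose
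$$\sum_iy_i^s=x_{j\tau},\qquad\sum_i\bar p_j(i)z_i\ge Px_{j\tau},\qquad\sum_iw_j(i)z_i\le Wx_{j\tau}.$$
Thus $u_{j\tau}/x_{j\tau}\in Q_j(\tau)$ whenever $x_{j\tau}>0$. Finally, each item must have total usage at most $1$ over all objects and all chains. All these constraints are linear.

**Lemma 12.** *For some guess, the linear program is feasible.*

*Proof.* Choose the true donors. In a chain with $N$ donors, use the sets of Lemma 11 and explicit blueprints that they realize. In any other chain, use the donors' reference bundles and explicit blueprints that they realize.

Every remaining knapsack keeps its reference bundle. Outside the tails, this bundle realizes $\sigma$. In a tail, it realizes some $\tau\in\mathcal F$, and we set $x_{j\tau}=1$. All these sets are disjoint, so they give an integral feasible solution. ∎

### 5.5 Rounding the Configuration LP

**Lemma 13.** *From any feasible solution of the linear program, we can compute in polynomial time a blueprint $b_j$ and a point of $Q_j(b_j)$ for every knapsack $j$. Each blueprint has size at most $1$ and value at least $\gamma-3\varepsilon$, and each item has total usage at most $1$.*

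*Proof.* Knapsacks outside the tails keep their blueprints and points. Fix a nonempty tail and number its knapsacks $1,2,\dots$ in chain order. For $\tau\in\mathcal F$, let
$$A_\tau(k)=\sum_{j\le k}x_{j\tau}.$$
Associate with knapsack $j$ the interval $[A_\tau(j-1),A_\tau(j)]$, which has length $x_{j\tau}$.

Consider a positive integer $r$ such that these intervals cover $[r-1,r]$. Let $\lambda_j$ be the length of the intersection of $[r-1,r]$ with the interval of $j$. Define a *package* with blueprint $\tau$ as the tuple
$$\sum_{j:\lambda_j>0}\lambda_j\,\frac{u_{j\tau}}{x_{j\tau}}.$$
The coefficients $\lambda_j$ sum to $1$. If $A_\tau(k)\ge r$, only knapsacks $j\le k$ contribute. By (1) and convexity, the package then belongs to $Q_k(\tau)$. We say that it is *available* at every such position $k$.

Over all packages, the coefficients of a fixed tuple $u_{j\tau}$ sum to at most $1$. Forming packages therefore increases no item's usage.

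The number of packages available at position $k$ is
$$\sum_{\tau\in\mathcal F}\lfloor A_\tau(k)\rfloor\ \ge\ \sum_{\tau\in\mathcal F}A_\tau(k)-R\ =\ k-R.$$
By (1), the $R$ spare points of the chain are also available at every tail position. Hence at least $k$ packages or spare points are available at position $k$.

Process the tail in order, and give each knapsack an available package or spare point that has not yet been used. At position $k$ only $k-1$ have been used, so one always remains. ∎

Lemma 7 now gives a feasible solution of value at least $\gamma-7\varepsilon=1-\beta-8\varepsilon$. In the original scale, this is
$$(1-8\varepsilon)T-\min\{p_{\max},T/2\}\ \ge\ (1-9\varepsilon)\mathrm{OPT}-\min\{p_{\max},\mathrm{OPT}/2\}.$$
Rescaling $\varepsilon$ proves Theorem 2.

## 6 Hardness Result

The reduction in [7] uses unit profits. We obtain profits equal to weights by adding a large common offset to all items.

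*Proof of Theorem 3.* We reduce from numerical matching with target sums, which is NP-complete [10]. The input consists of positive integers $a_1,\dots,a_m$, $b_1,\dots,b_m$ and $c_1,\dots,c_m$ with $\sum_i(a_i+b_i)=\sum_jc_j$. The question is whether there are permutations $\mu,\nu$ with $a_{\mu(j)}+b_{\nu(j)}=c_j$ for every $j$.

Let $H=1+\sum_jc_j$ and $M=\lceil(k+2)H/\varepsilon\rceil$. Create the following $km$ items, each with profit equal to its weight:

- an $a$-item of weight $M+H+a_i$ for each $i$;
- a $b$-item of weight $M+(k+1)H+b_i$ for each $i$;
- $(k-2)m$ filler items of weight $M$.

All weights lie in $[M,(1+\varepsilon)M]$. Knapsack $j$ has capacity $kM+(k+2)H+c_j$, so the total capacity equals the total weight.

If the permutations exist, give knapsack $j$ its two numerical items and $k-2$ fillers. This shows that $\mathrm{OPT}\ge kM$.

Conversely, suppose that every knapsack receives at least $k$ items. Then all items are packed, each knapsack has exactly $k$ items, and each is exactly full. Let knapsack $j$ contain $x$ $a$-items and $y$ $b$-items, whose input numbers sum to $r$. Then
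$$(x+(k+1)y)H+r=(k+2)H+c_j.$$
Both $r$ and $c_j$ lie in $[0,H)$. Hence $r=c_j$ and $x+(k+1)y=k+2$. Since $0\le x\le k$, it follows that $x=y=1$, and the packing defines the required permutations.

So if the permutations do not exist, every feasible solution leaves some knapsack with at most $k-1$ items. Then $\mathrm{OPT}\le(k-1)(1+\varepsilon)M$. ∎

These instances have width one. Taking $\varepsilon<\delta/k$ shows that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm guarantees $\mathrm{OPT}-(1-\delta)p_{\max}$ for any fixed $\delta\in(0,1)$. By choosing $k$ large, this remains true when $p_{\max}$ is an arbitrarily small constant fraction of $\mathrm{OPT}$.

## 7 Conclusion and Discussion

The thresholds $\frac23$ and $\frac12$ do not depend on the knapsacks sharing their profits and weights. The first holds for any constant number of unrelated types. The second holds for any constant width, together with an additive guarantee of one item up to an $\varepsilon$ term.

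Three questions remain.

1. Theorem 1 uses randomness only for exact matching. Can it be derandomized, at least when the types differ only in capacity?
2. Can either algorithm run in time $g(K,\varepsilon)\cdot L^{O(1)}$ for some function $g$?
3. For unbounded width, is the additive guarantee $(1-\varepsilon)\mathrm{OPT}-p_{\max}$ achievable in polynomial time? The multiplicative lower bounds for Santa Claus do not exclude it.
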